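\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\rb}{\operatorname{rb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Discontinuities of the maximum-entropy inference]
{Discontinuities of the maximum-entropy inference:
Elementary proofs by rays and mid-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodman, Spitkovsky, Szko{\l}a and Weis determined all states at which the
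expected value map of two hermitian $3\times3$ matrices fails to be open,
and hence all discontinuities of the associated maximum-entropy inference.
We derive their theorem from one inequality along rays of a convex body
and one block matrix computation. The proof needs neither the theory of
the numerical range nor perturbation theory. We also prove their theorem
on the face function directly from the definition of a stable convex body.
\end{abstract}
\maketitle

\section{Introduction}

The maximum-entropy inference assigns to the expected values of some
observables the compatible quantum state of largest entropy. Weis and
Knauf \cite{WK} discovered that this assignment can jump, and Weis
\cite{Weis-cont} traced the jumps to states at which the expected value
map is not open. Rodman, Spitkovsky, Szko{\l}a and Weis \cite{RSSW} then
settled the case of two observables of size three: up to reparametrization,
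openness fails only for the real and imaginary parts of
\begin{equation}\label{eq:A}
A:=\begin{bmatrix}0&2\\0&0\end{bmatrix}\oplus[\,1\,],
\end{equation}
and there it fails on one fiber with one point removed. This is
Thm.~8.1 of \cite{RSSW}, which we regard as the main theorem of that paper.
Our purpose is to give it a short proof from first principles.

The original proof combines a gauge condition from \cite{Weis-cont},
Kippenhahn's theorem on corner points \cite{Kippenhahn}, a uniqueness
theorem from state reconstruction \cite{Chen}, a reduction to the boundary
through a homeomorphism of Sz.-Nagy, and the classification of multiply
generated extremal points of $3\times3$ matrices by Leake, Lins and
Spitkovsky \cite{LLS}. Later, Weis \cite{Weis-inv} and Spitkovsky and Weis
\cite{SW} obtained a continuity criterion for all matrix sizes. It is more
general, but it rests on the analytic perturbation theory of eigenvalues.
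For the particular matrix \eqref{eq:A}, up to unitary similarity, Weis
\cite[Exa.~1.1]{Weis-open} checks the failure of openness by hand along a
segment of the exceptional fiber. We use none of these results.

Our only tool is Lemma~\ref{lem:ray} in Sec.~\ref{sec:rays}, which pushes
a failure of openness out to the end points of rays. The underlying idea of
contracting towards a point occurs in Corey et al.\ \cite[Thm.~2]{CJKLS}
and in \cite[Prop.~4.11]{Weis-cont}. The closest argument we know is by
Lins and Spitkovsky \cite[Lemma~3.3]{LS}, who pass to end points of rays in
the numerical range. We carry the distance to the fibers along the ray as
well. The same inequality then locates the exceptional fiber and decides
openness at each of its points.

The main theorem is proved in Sec.~\ref{sec:3x3}. At an exceptional point
both observables may be assumed to have a common $2\times2$ zero block, and
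one of them to be positive semi-definite. This already forces the form
\eqref{eq:A}. No shapes of the numerical range are distinguished, and
corner points need no separate treatment.

The other result announced in the abstract of \cite{RSSW} concerns limits
of extremal points. It is stated there as Thm.~5.6 and is deduced from
Papadopoulou's theorem on stable convex sets \cite{Papadopoulou} and the
calculus of relative interiors. Sec.~\ref{sec:face}, which can be read
separately, replaces both by a doubling argument. The two remaining
theorems of \cite{RSSW}, Thms.~4.3 and~7.3, are no longer needed as steps.
They follow from Lemma~\ref{lem:ray} too, see Coros.~\ref{cor:boundary}
and~\ref{cor:round}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation. Throughout, $f:X\to Y$ is a linear map
between finite-dimensional real normed spaces, $K\subset X$ is a
{\em convex body} (a non-empty compact convex set), and $L:=f(K)$. The
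{\em fiber} of $y\in L$ is $f|_K^{-1}(y)$, and its distance from $v\in K$ is
\[
\delta_v(y):=\min\{\|x-v\| \mid x\in K,\ f(x)=y\}.
\]
The map $f|_K$ is {\em open at} $v$ if it takes neighborhoods of $v$ in $K$
to neighborhoods of $f(v)$ in $L$. The closed $\epsilon$-ball about $v$ in
$K$ has the image $\{\delta_v\leq\epsilon\}$, so
\begin{equation}\label{eq:open}
f|_K\text{ is open at }v
\quad\iff\quad
\delta_v(y)\to0\ \text{ as }y\to f(v)\text{ in }L.
\end{equation}

We write $]x,y[\,:=\{(1-t)x+ty\mid 0<t<1\}$. A convex subset of a convex set
$C$ is a {\em face} if it contains $x,y\in C$ whenever it meets $]x,y[$.
A point which forms a face by itself is {\em extremal}. The relative interior
and relative boundary of $C$ are $\ri(C)$ and $\rb(C)$. If $x\in\ri(C)$
and $y\in C$, then clearly $x\in\,]y,y'[$ for some $y'\in C$.

In the quantum setting $K$ is the set $\cM_d$ of {\em states}, the positive
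semi-definite $d\times d$ matrices of trace one. The set $\cM_2$ is a
three-dimensional ball, the {\em Bloch ball}. Given hermitian $d\times d$
matrices $u_1,u_2$, the role of $f$ is played by the
{\em expected value map}
\[
\E(\rho):=\tr\big(\rho\,(u_1+\ii u_2)\big)\in\C\cong\R^2 .
\]
The {\em numerical range} $W(u_1+\ii u_2)\subset L$ consists of the numbers
$\E(xx^*)$ for unit column vectors $x\in\C^d$.

A {\em reparametrization}, as in \cite[Rem.~2.5]{RSSW}, conjugates $u_1,u_2$
by a common unitary and applies an invertible affine map of $\R^2$ to the
pair $(u_1,u_2)$, constants being read as multiples of the identity $\id$.
This composes $\E|_{\cM_d}$ on both sides with affine homeomorphisms, so it
does not affect openness.

\section{End Points of Rays}\label{sec:rays}

We show that openness can be tested at the points where rays leave $L$.

\begin{defn}
Let $w\in L$. A point $y\in L\setminus\{w\}$ is an {\em end point for $w$}
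if $w+s(y-w)\notin L$ for all $s>1$.
\end{defn}

Since $L$ is compact, every point of $L\setminus\{w\}$ has the form
$w+t(y-w)$, where $y$ is an end point for $w$ and $0<t\leq1$.

\begin{lem}[Ray lemma]\label{lem:ray}
Suppose that $f|_K$ is not open at $v\in K$, and let $w:=f(v)$.
\begin{enumerate}
\item There are $\epsilon>0$ and end points $y_i$ for $w$ such that
$y_i\to w$ and $\delta_v(y_i)\geq\epsilon$ for all $i$.
\item The fiber of $w$ has more than one point.
\item If $\dim L\leq2$, then $\dim L=2$ and $w$ is an extremal point of $L$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:open} there are $\epsilon>0$ and $w_i\to w$ in $L$ with
$\delta_v(w_i)\geq\epsilon$. As $w_i\neq w$, we can write
$w_i=w+t_i(y_i-w)$ with end points $y_i$ and $0<t_i\leq1$. Let $v_i$ be a
point nearest to $v$ in the fiber of $y_i$. Then $v+t_i(v_i-v)$ lies in the
fiber of $w_i$, whence
\[
\epsilon\leq t_i\|v_i-v\|=t_i\,\delta_v(y_i).
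\]
Since $t_i\leq1$, this gives $\delta_v(y_i)\geq\epsilon$. Since $K$ is
bounded, it also keeps the $t_i$ away from zero, so
$y_i-w=(w_i-w)/t_i\to0$.

(2) An accumulation point of $(v_i)$ lies in the fiber of $w$, at distance
at least $\epsilon$ from $v$.

(3) Translate $L$ so that $w=0$. A line through $0$ carries at most two end
points, so it contains $y_i$ for only finitely many $i$. Hence $\dim L=2$.
If $0$ is not extremal, then $\pm a\in L$ for some $a\neq0$. After passing
to a subsequence, all $y_i$ lie strictly on one side of the line $\R a$.
Then $y_i=r_ia+s_iy_1$ with $s_i>0$ and $r_i,s_i\to0$. As soon as
$|r_i|+s_i\leq\frac12$, the point $2y_i$ is a convex combination of
$0,\pm a,y_1\in L$. This is impossible for an end point $y_i$.
\end{proof}

Thm.~4.3 of \cite{RSSW} is an immediate by-product.

\begin{cor}\label{cor:boundary}
Let $v\in\widetilde K:=f|_K^{-1}(\rb(L))$. Then $f:K\to L$ is open at $v$
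exactly when $f:\widetilde K\to\rb(L)$ is.
\end{cor}
\begin{proof}
The second property says that $\delta_v(y)\to0$ as $y\to f(v)$ within
$\rb(L)$. All end points lie in $\rb(L)$, so \eqref{eq:open} and
Lemma~\ref{lem:ray}(1) give the two implications.
\end{proof}

\section{Mid-Points and the Face Function}\label{sec:face}

In this section we prove Thm.~5.6 of \cite{RSSW}. For $w\in L$ let $F(w)$
denote the unique face of $L$ with $w\in\ri(F(w))$, see
\cite[Thm.~18.2]{Rockafellar}. The body $K$ is {\em stable} if the map
$K\times K\to K$, $(x,y)\mapsto\frac12(x+y)$, is open at every point. By
\eqref{eq:open}, applied to this map, every sequence $m_i\to\frac12(x+y)$
in a stable body can be split as $m_i=\frac12(x_i+y_i)$ with $x_i\to x$ and
$y_i\to y$ in $K$. The case of the following theorem where $f$ is the
identity is due to Papadopoulou \cite{Papadopoulou}.

\begin{thm}\label{thm:face}
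Let $K$ be stable, let $v_i\to v$ in $K$, and put $w_i:=f(v_i)$ and
$w:=f(v)$. Assume that $v\in\ri(f|_K^{-1}(w))$. Then:
\begin{enumerate}
\item An open subset of $L$ which meets $F(w)$ meets $F(w_i)$ for all
large~$i$.
\item $\dim F(w)\leq\liminf_{i\to\infty}\dim F(w_i)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $G$ be the set of limits of those convergent sequences $(x_i)$ in $K$
which satisfy $f(x_i)\in F(w_i)$ for all $i$. Then $v\in G$. We claim that
\begin{equation}\label{eq:extreme}
\text{if $x,y\in K$ and $]x,y[$ meets $G$, then $x,y\in G$.}
\end{equation}
Let $m=x+t(y-x)\in G$, where $0<t<1$. If $t=\frac12$, take $m_i\to m$ with
$f(m_i)\in F(w_i)$ and split $m_i=\frac12(x_i+y_i)$ as above. The face
$F(w_i)$ contains $f(x_i)$ and $f(y_i)$, so $x,y\in G$. The general case
reduces to this one. If $t<\frac12$, then $m$ is the mid-point of $x$ and
$x+2t(y-x)$, so we may replace $t$ by $2t$. After finitely many doublings
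we have $t\geq\frac12$. Now $m$ is the mid-point of $y$ and a point of the
segment $[x,y]$, so $y\in G$. By symmetry $x\in G$.

As $v$ is a relative interior point of the fiber of $w$, this whole fiber
lies in $G$ by \eqref{eq:extreme}. Given $z\in F(w)$, choose $z'\in F(w)$
with $w\in\,]z,z'[$, and choose $x,x'$ in the fibers of $z,z'$. Then
$]x,x'[$ meets the fiber of $w$, so $x\in G$ by \eqref{eq:extreme}. Thus
every $z\in F(w)$ is a limit of points $z_i\in F(w_i)$, which proves (1).
To get (2), approximate in this way $\dim F(w)+1$ affinely independent
points of $F(w)$. The approximating points are affinely independent for
large $i$.
\end{proof}

In particular, under these hypotheses $w$ is extremal if all $w_i$ are.
This is the statement used in \cite[Rem.~5.7]{RSSW} to detect
discontinuities.

\section{Two Observables of Size Three}\label{sec:3x3}

We turn to $K=\cM_d$ and $f=\E$. The first step works for every $d$. It is
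akin to Embry's observation \cite{Embry} that the vectors generating an
extremal point of the numerical range form a subspace.

\begin{lem}\label{lem:plane}
If $\E|_{\cM_d}$ is not open at some state in the fiber of $z$, then $\C^d$
has a two-dimensional subspace $V$ such that $\E(xx^*)=z$ for all unit
vectors $x\in V$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ray} the point $z$ is extremal and its fiber contains two
distinct states. The range of their mid-point $\tau$ includes both of their
ranges, and hence a two-dimensional subspace $V$. For a unit vector $x\in V$
and small $t>0$ we have $\tau-txx^*\succeq0$, that is,
$\tau=txx^*+(1-t)\tau'$ for a state $\tau'$. Applying $\E$ and using that
$z$ is extremal gives $\E(xx^*)=z$.
\end{proof}

We can now prove Thm.~8.1 of \cite{RSSW}. For $|\alpha|=1$ put
$v_\alpha:=\frac1{\sqrt2}(1,\alpha,0)$.

\begin{thm}\label{thm:main}
Let $u_1,u_2$ be hermitian $3\times3$ matrices.
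\begin{enumerate}
\item If $\E|_{\cM_3}$ is not open at some state in the fiber of $z$, then
a reparametrization turns $u_1+\ii u_2$ into the matrix $A$ of
\eqref{eq:A}, and $z$ into $1$.
\item Let $u_1+\ii u_2=A$. Then $W(A)=L$ is the closed unit disk, and the
fiber of $1$ is a three-dimensional ball containing $v_1v_1^*$. The map
$\E|_{\cM_3}$ is open at a state $\rho$ if and only if $\E(\rho)\neq1$ or
$\rho=v_1v_1^*$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{lem:ray}(3) we have $\dim L=2$, and $z$ is extremal, so
it lies on a supporting line. Translating and rotating, we arrange that
$z=0$ and $L\subset\{\re\geq0\}$, so that $u_1\succeq0$. Take $V$ from
Lemma~\ref{lem:plane} and a unit vector $e\perp V$. The quadratic forms of
$u_1$ and $u_2$ vanish on $V$, and therefore
\[
u_j=c_j\,ee^*+b_je^*+eb_j^*,\qquad c_j\in\R,\quad b_j\in V,\quad j=1,2.
\]
Being positive semi-definite, $u_1$ annihilates $V$, so $b_1=0$. Since
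$\dim L=2$, the matrices $u_1,u_2$ are linearly independent, so $c_1\neq0$
and $b_2\neq0$. With $b:=b_2/\|b_2\|$, an invertible affine substitution
now yields
\[
u_1=\id-2ee^*,\qquad u_2=be^*+eb^*,\qquad z=1.
\]
A unitary moves the orthonormal pair $e,b$ to $\frac1{\sqrt2}(1,-1,0)$,
$\frac1{\sqrt2}(\ii,\ii,0)$. Then
\[
u_1=\begin{bmatrix}0&1\\1&0\end{bmatrix}\oplus[\,1\,],\qquad
u_2=\begin{bmatrix}0&-\ii\\\ii&0\end{bmatrix}\oplus[\,0\,],\qquad
u_1+\ii u_2=A.
\]

(2) For $|\alpha|=1$ and every state $\rho$ we have
\[
1-\re\big(\overline\alpha\,\E(\rho)\big)=\tr(\rho P_\alpha),\qquad
P_\alpha:=\begin{bmatrix}1&-\overline\alpha\\-\alpha&1\end{bmatrix}
\oplus[\,1-\re\alpha\,]\succeq0.
\]
Hence $L$ lies in the unit disk. The vector $x=(\cos t,\alpha\sin t,0)$
gives $x^*Ax=\alpha\sin2t$, so $W(A)=L$ is the whole disk. It follows that
$\E(\rho)=\alpha$ if and only if $\tr(\rho P_\alpha)=0$, that is, if and
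only if the range of $\rho$ lies in $\ker P_\alpha$. For $\alpha\neq1$ this
kernel is $\C v_\alpha$, and the fiber of $\alpha$ is
$\{v_\alpha v_\alpha^*\}$. For $\alpha=1$ the kernel is spanned by $v_1$
and $(0,0,1)$, and the fiber is a Bloch ball.

By Lemma~\ref{lem:ray}(2) and~(3), openness can therefore fail only in the
fiber of $1$. Let $\rho$ lie in that fiber. The end points for $1$ are the
points $\alpha\neq1$ of the unit circle, and along them
\[
\delta_\rho(\alpha)=\|\rho-v_\alpha v_\alpha^*\|
\longrightarrow\|\rho-v_1v_1^*\|\qquad\text{as }\alpha\to1.
\]
If $\rho\neq v_1v_1^*$, then $\E|_{\cM_3}$ is not open at $\rho$, by
\eqref{eq:open}. If $\rho=v_1v_1^*$, then it is open at $\rho$, by
Lemma~\ref{lem:ray}(1).
\end{proof}

Let us translate the theorem to the {\em maximum-entropy inference}
$\rho^*:L\to\cM_3$. Here $\rho^*(z)$ is the unique maximizer, in the fiber
of $z$, of the continuous and strictly concave function
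$S(\rho)=-\tr(\rho\ln\rho)$. The link to openness is due to Weis
\cite[Thm.~4.9]{Weis-cont}, and we include its short proof.

\begin{cor}
For $d=3$, the map $\rho^*$ is discontinuous at $z$ if and only if a
reparametrization turns $u_1+\ii u_2$ into $A$ and $z$ into $1$.
\end{cor}
\begin{proof}
Let $\rho:=\rho^*(z)$. If $\rho^*$ is continuous at $z$, then
$\E|_{\cM_3}$ is open at $\rho$ by \eqref{eq:open}. Conversely, assume
openness at $\rho$ and let $z_i\to z$ in $L$. There are states
$\rho_i\to\rho$ with $\E(\rho_i)=z_i$, and
$S(\rho^*(z_i))\geq S(\rho_i)\to S(\rho)$. So every accumulation point of
$(\rho^*(z_i))$ maximizes $S$ on the fiber of $z$, and
$\rho^*(z_i)\to\rho$. Now apply Thm.~\ref{thm:main}. For the matrix $A$ we
have $\rho^*(1)\neq v_1v_1^*$, because a Bloch ball contains states of
positive entropy.
\end{proof}

\section{Appendix}

For completeness we recover Thm.~7.3 of \cite{RSSW}, which holds for every
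$d$. Its terminology refers to the numerical range, which equals $L$ by the
Toeplitz--Hausdorff theorem. A point $z$ is {\em multiply generated} if
$\E(xx^*)=z$ for two linearly independent unit vectors $x$. A boundary point
is {\em round} if it lies on only one supporting line and is not interior
to a segment of the boundary.

\begin{cor}\label{cor:round}
If $\E|_{\cM_d}$ is not open at $\rho$, then $z:=\E(\rho)$ is a multiply
generated round boundary point.
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:ray} and~\ref{lem:plane} we have $\dim L=2$, and $z$ is
extremal and multiply generated. Suppose that $z$ lies on two supporting
lines. After a reparametrization, $z=0$ and $u_1,u_2\succeq0$. Let $p$ be
the orthogonal projection onto the range of $u_1+u_2$. Then $pu_jp=u_j$ for
$j=1,2$, and $u_1+u_2\succeq cp$ for some $c>0$. Let $y=\E(\sigma)$, with
$\sigma\in\cM_d$, be an end point for $0$. Since $\E(p\sigma p)=y\neq0$,
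the number $t:=\tr(p\sigma p)$ lies in $(0,1]$, and $y/t\in L$. This forces
$t=1$, whence $\re y+\im y\geq c$. So end points cannot tend to $0$,
contrary to Lemma~\ref{lem:ray}(1).
\end{proof}

\end{document}
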